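# Dual graphs of reduced complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartshorne proved that complete intersections have connected dual graphs. We prove the converse for reduced complete intersections in characteristic zero: every connected graph is the dual graph of a nodal complete intersection curve with smooth components, and also of a reduced complete intersection of quadrics.

We also prove a quantitative form of Hartshorne's theorem. If $X$ is a reduced complete intersection of codimension $c$ and degree at least $2$, its dual graph has diameter at most $(c+2)(4\ln\ln\deg X+10)$.

Two consequences are:

1. Every connected graph is the Hochster–Huneke graph of a reduced Gorenstein Koszul algebra.
2. The number of lines in a complete intersection line arrangement in $\mathbb P^3$ is at least doubly exponential in its diameter.

## 1. Introduction

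The *dual graph* $G(X)$ of an equidimensional projective scheme $X$ has a vertex for each irreducible component, and an edge for each pair of components that meet in codimension one. Hartshorne [Ha] showed that $G(X)$ is connected if $X$ is a complete intersection or, more generally, arithmetically Cohen–Macaulay. Benedetti, Bolognese and Varbaro [BBV] singled out two problems raised by this theorem.

1. *(Inverse problem)* Which connected graphs occur?
2. *(Quantitative problem)* How do algebraic invariants constrain the connectivity and the diameter?

They realized every connected graph by a reduced arithmetically Cohen–Macaulay curve, and they bounded the connectivity in the Gorenstein case. Here we treat both problems for reduced complete intersections.

The construction of [BBV] ends with a Veronese embedding, which does not produce complete intersections. Nor can one simply take general equations of large degree through a given curve, because the residual curve then meets every component. Nevertheless, there is no obstruction beyond connectedness.

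**Theorem** (Theorems 3.4 and 3.5). *Every connected graph is the dual graph of*

- (A) *a nodal complete intersection curve whose components are smooth and, with at most one exception, rational;*
- (B) *a reduced curve that is a complete intersection of quadrics.*

We build the curve and its equations together, one component at a time. Each new component passes through prescribed nodes of the current zero scheme, and takes the place of the residual curve at those nodes.

As for the diameter, Benedetti and Varbaro [BV] asked for algebraic analogues of the Hirsch bound. The elementary estimate divides the number of components by the connectivity. In this way Benedetti, Di Marca and Varbaro [BDV] proved that a line arrangement in $\mathbb P^3$ which is a complete intersection of type $(d,e)$ has diameter at most $\min\{d,e\}$, and they asked whether every diameter occurs. Our bound is doubly logarithmic in the degree. It needs no assumption on the components, on the singularities, or on the degrees of the equations.

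**Main Theorem** (Theorem 4.4). *Let $X$ be a reduced complete intersection of codimension $c$ and degree $N\ge 2$. Then*
$$\operatorname{diam}G(X)\le (c+2)\,(4\ln\ln N+10).$$

The key is an entropy inequality for probability measures on the set of components (Proposition 4.3). Its proof filters the polynomial ring by orders of vanishing, which are balanced by "handicaps". This device comes from the work of Yu–Zhao [YZ] and Tidor–Yu–Zhao [TYZ] on the joints problem. The passage from entropy to distances is Herbst's argument [BLM].

**Remark 1.1.** In the first theorem the codimension depends on the graph. We do not decide whether reduced complete intersections of a fixed codimension can have arbitrarily large diameter. The Main Theorem shows that, if they can, their degrees must grow doubly exponentially.

## 2. Glossary

The field $\mathbb K$ is algebraically closed of characteristic zero. We set $S=\mathbb K[x_0,\dots,x_n]$ and write $I_A$ for the homogeneous ideal of $A\subset\mathbb P^n$. Graphs are finite and simple. A *complete intersection* is a positive-dimensional subscheme defined by a regular sequence of forms.

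Let $X$ be a reduced complete intersection of dimension at least $2$. By Bertini's theorems, a general hyperplane section of $X$ is a reduced complete intersection with the same codimension, degree and dual graph. So we may always cut down to a curve.

Let $c=n-1$, and let $f=(f_1,\dots,f_c)$ be forms of degree $d$ vanishing on a smooth irreducible curve $C$ with conormal bundle $\mathcal N$. Their differentials give a map $df\colon\mathcal O_C^c\to\mathcal N(d)$. We call $f$ *simple along $C$* if $\det(df)$ is nonzero and has only simple zeros.

Near a point where $\det(df)\neq0$, the scheme $V(f)$ equals $C$. Moreover, $\det(df)$ has a simple zero at $P$ if and only if $V(f)$ is, near $P$, a curve with a node at $P$. Indeed, either condition forces $c-1$ of the equations to cut out a smooth surface at $P$. On this surface $C=\{x=0\}$, the last equation is $xh$ for some $h$, and $\det(df)$ is a unit times $h|_C$.

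We call $\{h=0\}$ the *second branch* at $P$. Its *normal direction* is the functional on the fiber $\mathcal N|_P$, unique up to a scalar, that kills all the $df_i$. Adding elements of $I_C^2$ to the $f_i$ changes neither the nodes nor their normal directions.

An *arc* is a smooth formal curve with a parameter $t$. The *order* of a form on an arc is the $t$-adic order of its restriction.

Finally, we use Mumford's intersection numbers on an excellent normal two-dimensional local ring $B$ ([Mu, II(b)], with resolutions provided by [Li]). To distinct prime divisors $\Gamma,\Gamma'$ they assign a rational number $\Gamma\cdot\Gamma'=\Gamma'\cdot\Gamma\ge0$. If $\psi$ is a rational function with $\operatorname{ord}_\Gamma\psi=0$, then
$$\operatorname{ord}(\psi|_\Gamma)=\sum_{\Gamma'\ne\Gamma}\operatorname{ord}_{\Gamma'}(\psi)\;\Gamma\cdot\Gamma',\tag{1}$$
where the order on the left is measured by lengths in the local ring of $\Gamma$.

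## 3. From graphs to complete intersections

Fix a connected graph $G$ on $s\ge2$ vertices, and let $n=c+1$ be large in terms of $s$. In this section all implied constants depend only on $s$. A quantity is *bounded* if it is $O(1)$, and *polynomial* if it is at most $n^{O(1)}$.

**Attaching a component.** Let $A\subset\mathbb P^n$ be a reduced curve, possibly empty, which is the zero set of forms of degree $\delta\ge1$. Let $\gamma_1,\dots,\gamma_\ell$ be arcs centered at distinct points $P_1,\dots,P_\ell$ of $A$, with $\ell$ polynomial. Let $m\ge2$ be bounded. We assume that there are forms $\eta_a\in I_A$ and $\sigma_a\in I_A^2$, of degree at most $\delta$, such that
$$\operatorname{ord}_{\gamma_a}\eta_a=1,\qquad \operatorname{ord}_{\gamma_a}\sigma_a=m,\qquad \operatorname{ord}_{\gamma_b}\sigma_a>m\quad(b\ne a).\tag{2}$$
Let $\mathfrak a$ be the homogeneous ideal spanned by the forms in $I_A^2$ that have order at least $m$ on every $\gamma_a$. It contains $I_A^m$.

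The first lemma is proved by degenerating to a reducible curve, as is customary for maximal rank statements [Hi].

**Lemma 3.1.** *There is a smooth rational curve $C$, of polynomial degree $e\ge m\ell$, such that $C\cap A=\{P_1,\dots,P_\ell\}$ and $C$ agrees with each $\gamma_a$ modulo $t^{m+1}$. Moreover, with $D=m\sum P_a$, there is a $k_0=O(\delta)$ such that the restriction*
$$\mathfrak a_k\longrightarrow H^0(\mathcal O_C(k)(-D))$$
*is surjective for all $k\ge k_0$.*

*Proof.* We use the pencil trick on $\mathbb P^1$: if two sections generate a line bundle $L$, then $H^0(L')^2\to H^0(L\otimes L')$ is onto whenever $\deg L'\ge\deg L-1$. It shows that it suffices to treat one degree $k_0=O(\delta)$ with $k_0\ge2$. It also settles the case $\ell=0$, where we take a general line.

Let $T=T_1\cup\dots\cup T_\ell$ be an abstract chain of copies of $\mathbb P^1$, with nodes $q_a=T_a\cap T_{a+1}$ and smooth marked points $p_a\in T_a$. Let $H$ be the line bundle of degree $E=m+5$ on each $T_a$. Fix a local parameter and a trivialization of $H$ at each $p_a$. Define $u\colon T\to\mathbb P^n$ by $n+1$ sections of $H$, general subject to agreeing with $\gamma_a$ modulo $t^{m+1}$ at each $p_a$.

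Then $u$ embeds each $T_a$, and $u^{-1}(A)=\{p_1,\dots,p_\ell\}$. In particular $S_j\to H^0(T_a,H^j)$ is onto for $j\ge E$, by the regularity bound for integral curves [GLP].

Since $\ell$ is polynomial, there is a bounded $b$ with $\ell(bE+1)<\dim S_b-\dim S_{b-1}$. Hence the forms of degree $b$ vanishing on any collection of the curves $u(T_a)$ form a space of dimension greater than $\dim S_{b-1}$. They have no common factor, so their base locus has codimension at least two. This gives three properties. Each holds for a general choice of $u$ on one or two components, the others being fixed, and hence holds for general $u$.

- (i) The forms of degree $b$ vanishing on all components other than $T_a$ have no common zero on $T_a\setminus\{p_a,q_{a-1},q_a\}$. Indeed, each point of this set has general image, so the set misses a locus of codimension two.
- (ii) Some form of degree $b$ vanishes on all components other than $T_a$ and $T_{a+1}$, but not at $q_a$.
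- (iii) Some linear form vanishes on $T_{a+1}$ and has order one on $T_a$ at $q_a$, and symmetrically. Indeed, $u(T_{a+1})$ spans at most a $\mathbb P^E$, and the tangent direction of $T_a$ at $q_a$ is general.

Put $M=m+bE$. We show in three steps that $\mathfrak a_{k_0}$ surjects onto $H^0(T,H^{k_0}(-m\sum p_a))$ for some $k_0=O(\delta)$. Degrees can always be raised by multiplying by a general linear form.

First, $\sigma_a\eta_a^i$ has order $m+i$ at $p_a$, and larger order at the other marked points. Subtracting multiples of these forms, we reduce to sections of order at least $M$ at every $p_a$.

Second, multiply the form in (ii) by the $M$-th power of an equation of $A$ that is nonzero at $q_a$. The product vanishes at all nodes except $q_a$. So we reduce further to sections that vanish at all nodes. Such a section is a sum of sections supported on single components.

Third, consider the forms in $I_A^m$, of a suitable degree $O(\delta)$, that vanish on all components other than $T_a$. By (i)–(iii), their base divisor on $T_a$ is at most $Mp_a+q_{a-1}+q_a$. For the multiplicity at $p_a$, take $\eta_a^m$ times a form as in (i), which has at most $bE$ zeros on $T_a$. The pencil trick now produces every remaining section supported on $T_a$.

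Finally, smooth $T$ to $\mathbb P^1$, together with $H$, the marked points, the parameters and the trivializations. Since $H^1(T,H(-(m+1)\sum p_a))=0$, the map $u$ deforms with its prescribed jets. The spaces $H^0(H^{k_0}(-m\sum p_a))$ form a vector bundle, so surjectivity persists. It therefore holds for a general map $\mathbb P^1\to\mathbb P^n$ of degree $e=E\ell$ with the prescribed jets. Since $e-(m+1)\ell\ge4$ and $n$ is large, a dimension count shows that this map is an embedding and meets $A$ only at the $P_a$. ∎

**Lemma 3.2.** *Let $A'\subseteq A$ be a subcurve, possibly empty, that is the zero set of forms of degree $\delta$ and contains all but a bounded number of the $P_a$. For some $k=O(\delta)$, the forms of degree $k$ in $I_{A'}^2\cap I_C$ generate the ideal sheaf of $C$ away from $A'\cup\{P_1,\dots,P_\ell\}$.*

*Proof.* Let $U\subset(I_{A'}^2)_j$ consist of the forms whose restriction to $C$ vanishes on $D$. It contains $\mathfrak a_j$. It also contains the degree $j$ multiples of the $m$-th powers of the equations of $A'\cup\{P_a\}$. So for a suitable $j=O(\delta)$, the space $U$ has no base points outside this set, and it surjects onto the sections of $L=\mathcal O_C(j)(-D)$.

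Let $\mathcal K$ be the kernel of $U\otimes\mathcal O_{\mathbb P^n}\to L$. Then $H^1(\mathcal K)=0$, $H^2(\mathcal K(-1))=H^1(L(-1))=0$, and $H^i(\mathcal K(1-i))=0$ for $i\ge3$. Thus $\mathcal K$ is $1$-regular, and $\mathcal K(1)$ is globally generated. Outside the base locus of $U$, evaluation maps $\mathcal K$ onto $\mathcal I_C(j)$. It sends sections of $\mathcal K(1)$ to forms in $U\cdot S_1$. So $k=j+1$ works. ∎

The next lemma reproduces hypothesis (2) on the new component.

**Lemma 3.3.** *Let $f_1,\dots,f_c$ be forms of degree $d$ vanishing on $A\cup C$, such that $V(f)$ has a node at every $P_a$. Assume that $d$ is polynomial and that $n\delta=o(d)$. After adding suitable elements of $I_A^2\cap I_C$ to the $f_i$, the following hold.*

1. *The system $f$ is simple along $C$, with at least $s$ nodes on $C\setminus A$. Call these the new nodes.*
2. *There is a bounded $m'$ such that every new node $P$ admits forms $\eta_P\in I_C$ and $\sigma_P\in I_C^{m'}$, of degree $O(n\delta)$, with the following properties. They have orders $1$ and $m'$, respectively, on the second branch at $P$. On the second branch at any other new node, $\sigma_P$ has order greater than $m'$.*

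*Proof.* Apply Lemma 3.2 with $A'=A$. The differentials of $W=(I_A^2\cap I_C)_k$ generate a subsheaf $\mathcal G(k)\subset\mathcal N(k)$, with equality away from the $P_a$. We have
$$0\le\deg\mathcal G(k)\le\deg\mathcal N(k)\le cke .$$
The kernel of $W\otimes\mathcal O_C\to\mathcal G(k)$ is therefore a sum of line bundles on $C\cong\mathbb P^1$ of degrees between $-cke$ and $0$. Its twist by $\mathcal O_C(d-k)(-D)$ has no $H^1$. So by Lemma 3.1, every section of
$$\mathcal E=\mathcal G(d)(-D)\subset\mathcal N(d)$$
is the differential of a form in $W\cdot\mathfrak a_{d-k}\subset I_A^2\cap I_C$. We may thus add arbitrary sections of $\mathcal E$ to the $df_i$. Note that $\mathcal N(d)/\mathcal E$ has length $O(n\delta e)$, and that all summands of $\mathcal E$ have degree at least $(d-k-1)e$.

Choose $g_1,\dots,g_c\in W$ with generically independent differentials along $C$. Put
$$r=\deg\mathcal E-c=h^0(\mathcal E\otimes\mathcal O_{\mathbb P^1}(-2)).$$
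This number is polynomial and at least $s$. Choose $r$ general pairs $(R_b,\xi_b)$, where $R_b\in C$ and $\xi_b$ is a functional on $\mathcal N|_{R_b}$. Let $\mathcal F\subset\mathcal E$ and $\mathcal F^+\subset\mathcal N(d)$ be the subsheaves of sections killed by each $\xi_b$ at $R_b$.

The $r$ general conditions are independent on $H^0(\mathcal E\otimes\mathcal O_{\mathbb P^1}(-2))$. So $\mathcal F$ has no summand of degree $\ge2$. Since $\deg\mathcal F=c$, we get $\mathcal F\cong\mathcal O_{\mathbb P^1}(1)^c$.

As $H^1(\mathcal F)=0$, we can first arrange that all $df_i$ lie in $\mathcal F^+$. We then add general sections of $\mathcal F$. Away from the $P_a$, these realize arbitrary $1$-jets of $\mathcal F^+$. A double zero of the determinant is a condition of codimension two on $1$-jets. Hence, away from the $P_a$, the determinant of $\mathcal O_C^c\to\mathcal F^+$ has only simple zeros. These zeros avoid the $R_b$ and the points where the $dg_i$ are dependent. Their number is at most $\deg\mathcal F^+=O(n\delta e)$.

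Consequently $\det(df)$ has simple zeros at these points and at the $R_b$, where the normal direction is $\xi_b$. Its zeros at the $P_a$ are simple as well. Indeed, $V(f)$ keeps its nodes there, since the equations were changed only by elements of $I_A^2$. This proves (1).

At each new node $P$, the basis $dg_1,\dots,dg_c$ identifies the normal direction with a point $[\xi_P]\in\mathbb P^{c-1}$. The points $[\xi_b]$ are general, and their number is polynomial. So they impose independent conditions on forms of some bounded degree $m'-1$, and every subset of them is cut out by forms of degree $m'$.

Choose a form $\Phi$ of degree $m'$ that is nonzero at $[\xi_P]$ and vanishes at all $[\xi_b]\neq[\xi_P]$. This takes care of all but $O(n\delta e)$ of the other new nodes. By Lemma 3.1, some form $\tau$ of degree $O(n\delta)$ vanishes at the remaining ones and not at $P$. Take $\sigma_P=\tau\,\Phi(g_1,\dots,g_c)$, and let $\eta_P$ be a suitable $g_i$. ∎

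The properties in (2) depend only on the normal directions. So they survive any later change of $f$ by elements of $I_C^2$.

**Theorem 3.4.** *Let $G$ be a connected graph on $s\ge2$ vertices. If $n$ is large and $n^s\le d\le 2n^s$, then $G$ is the dual graph of a nodal curve in $\mathbb P^n$ that is a complete intersection of forms of degree $d$. Its components are smooth, and all but at most one are rational.*

*Proof.* Number the vertices $1,\dots,s$ by weakly decreasing distance from a fixed vertex, which gets the number $s$. Every $j<s$ then has a larger neighbor. Call the largest one the *parent* of $j$, and define children and descendants accordingly.

For $i=0,\dots,s-1$ we construct forms $f_1,\dots,f_c$ of degree $d$, and smooth rational curves $C_1,\dots,C_i\subset V(f)$ of polynomial degree. They will satisfy the following for all $j,j'\le i$.

- (a) The system $f$ is simple along $C_j$. Distinct curves $C_j$ and $C_{j'}$ meet if and only if $j$ and $j'$ are adjacent.
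- (b) Call a node on $C_j$ *free* if it lies on no other $C_{j'}$. The free nodes on $C_j$ are labeled by neighbors of $j$ larger than $i$. Each such neighbor is used, and each one other than the parent is used exactly once.
- (c) Let $B_j$ be the union of $C_j$ and of the curves indexed by the descendants of $j$. Then $B_j$ is the zero set of forms of degree $O(n^i)$.
- (d) The free nodes of $C_j$ admit forms $\eta_P,\sigma_P$ as in Lemma 3.3(2), of degree $O(n^i)$ and with a bounded exponent $m_j$.

For $i=0$ take $f=0$. Suppose that stage $i-1$ is complete, and put $A=C_1\cup\dots\cup C_{i-1}$. By (c), $A$ is the zero set of forms of degree $O(n^{i-1})$. Let $P_1,\dots,P_\ell$ be the free nodes labeled $i$, and let $\gamma_a$ be the second branch at $P_a$.

We verify (2). Suppose that $P=P_a$ lies on $C_j$. The parent of $j$ is at least $i$, so $j$ is not a descendant of any $j'<i$. Hence $P\notin B_{j'}$ for $j'\ne j$. By (c), there is a form $\rho$ of degree $O(n^{i-1})$ that vanishes on all $C_{j'}$ with $j'\neq j$, but not at $P$. With $m=\max\{2,m_1,\dots,m_{i-1}\}$, the forms
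$$\eta_a=\eta_P\,\rho,\qquad \sigma_a=\sigma_P\,\eta_P^{\,m-m_j}\rho^{\,m+1}$$
satisfy (2), with $\delta=O(n^{i-1})$.

Let $C_i$ be the curve given by Lemma 3.1. The current equations vanish on the arcs $\gamma_a$, so their restrictions to $C_i$ vanish on $D$. By that lemma, we can subtract elements of $I_A^2$ to make them vanish on $C_i$.

Now apply Lemma 3.3. This is allowed because $n\delta=O(n^{s-1})=o(d)$. Label the new nodes as (b) requires. All changes lie in $I_A^2$, so (a), (b) and (d) hold at stage $i$.

For (c), let $A'$ be the union of the $B_j$ over the children $j$ of $i$. By (b), $A'$ contains all but at most $s$ of the $P_a$. Lemma 3.2 shows that $B_i=A'\cup C_i$ is the zero set of forms of degree $O(\delta)$. This completes the induction.

After stage $s-1$, put $A=C_1\cup\dots\cup C_{s-1}$. It is the zero set of forms of degree $o(d)$, so the linear system $(I_A^2)_d$ embeds $\mathbb P^n\setminus A$. Add a general element of this system to each equation in turn. By Bertini's theorems, $V(f)\setminus A$ becomes a smooth irreducible curve. Let $C_s$ be its closure.

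Along $A$, the scheme $V(f)$ is still a nodal curve with the same nodes. Hence $V(f)=C_1\cup\dots\cup C_s$ is a nodal complete intersection. The curve $C_s$ is smooth and meets $A$ exactly at the free nodes. By (a) and (b), the dual graph is $G$. ∎

For Cohen–Macaulay rings one passes to quadrics by a Veronese embedding [BV]. The following construction is a substitute that preserves complete intersections.

**Theorem 3.5.** *Every connected graph is the dual graph of a reduced curve that is a complete intersection of quadrics.*

*Proof.* A smooth conic realizes the graph with one vertex. Otherwise let $X=V(f_1,\dots,f_c)$ be given by Theorem 3.4, with $d$ a power of $2$. Let $\widehat X$ be its affine cone.

*Step 1: a $d$-th root defined by quadrics.* Let $a_1,\dots,a_d$ be linear forms in a graded ring. Put $t_1=a_1$. For $i<d$, adjoin variables $z_i,t_{i+1}$ with the relation
$$z_it_{i+1}=t_ia_{i+1}.$$
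Put $z_d=t_d$, and place $z_1,\dots,z_d$ at the leaves of a complete binary tree. For each internal vertex, adjoin a variable $w$ with the relation $w^2=w'w''$, where $w',w''$ sit at its children. The variable $r$ at the root satisfies $r^d=\prod z_i=\prod a_i$.

Each of these extensions is flat. Where $\prod a_i\ne0$, the total extension is the product of $\{r^d=\prod a_i\}$ with a torus. Indeed, the values at the $d-1$ left children are arbitrary units, and together with $r$ they determine all the other variables.

*Step 2: sums of powers.* Each equation $f$ of $X$ can be written as $f=\ell_1^d+\dots+\ell_m^d$, with linear forms $\ell_j$, so that the partial sums $\lambda_0=0,\lambda_1,\dots,\lambda_{m-1}$ are pairwise distinct on each component of $X$.

To see this, first write $f=\sum_{j=1}^p b_j^d$, with linear forms $b_j$ vanishing on no component. Then use the sequence
$$u_1,b_1,\dots,u_p,b_p,\ \zeta u_1,\dots,\zeta u_p,$$
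where the $u_j$ are general linear forms and $\zeta^d=-1$. A proper nonempty block of consecutive terms either is a single $b_j$, or contains exactly one of $u_j,\zeta u_j$ for some $j$. In both cases its sum of $d$-th powers vanishes on no component.

*Step 3: the quadrics.* Take a new variable $y=r_0$. For $j=1,\dots,m$, apply Step 1 to the $d$ linear factors of $r_{j-1}^d+\ell_j^d$, and call the root $r_j$. Then $r_j^d=y^d+\lambda_j$. Do this for each of $f_1,\dots,f_c$, with separate variables. The result is a complete intersection of quadrics $R$, flat over $S[y_1,\dots,y_c]$. Let $\rho$ be its relative dimension over $S$.

Let $Y\subset\operatorname{Spec}R$ be defined by the $c$ linear equations $r_m=y$. Since $f=r_m^d-y^d$, their ideal contains the regular sequence $f_1,\dots,f_c$. So $Y$ is a complete intersection of quadrics of dimension $\rho+2$, and it maps to $\widehat X$.

Let $Y^\circ\subset Y$ be the open set where all the $y^d+\lambda_j$ are nonzero. By flatness, its complement has dimension less than $\rho$ in each fiber over $\widehat X$. Hence $Y^\circ$ is dense in $Y$. Up to a torus factor, $Y^\circ$ is defined over $\widehat X$ by $c$ independent systems
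$$y\ne0,\qquad r_j^d=y^d+\lambda_j\ne0\quad(1\le j<m).$$
Thus $Y^\circ\to\widehat X$ is smooth and surjective.

At a general point of any component of $\widehat X$, the polynomials $y^d+\lambda_j$ with $1\le j<m$ are squarefree and pairwise coprime. By Kummer theory, the fiber over that point is irreducible. It follows that $Y$ has exactly one component $Y_v$ over each component $\widehat X_v$. It is reduced, being a generically reduced complete intersection.

If $X_v$ meets $X_w$, then $Y_v\cap Y_w$ has dimension $\rho+1$. Otherwise $Y_v\cap Y_w$ lies over the vertex, and has dimension at most $\rho$. So the projectivization of $Y$ has dual graph $G(X)$, and we cut it down to a curve. ∎

### Hochster–Huneke graphs and Lyubeznik complexes

The *Hochster–Huneke graph* of an equidimensional standard graded algebra is the dual graph of its $\operatorname{Proj}$. Its *Lyubeznik complex* is the nerve of the covering of $\operatorname{Proj}$ by irreducible components. For a nodal curve the two coincide. Since complete intersections of quadrics are Gorenstein and Koszul, we obtain the following strengthening of the corresponding corollaries in [BBV].

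**Corollary 3.6.** *Every connected graph is the Lyubeznik complex of a reduced two-dimensional graded complete intersection. It is also the Hochster–Huneke graph of a reduced two-dimensional Gorenstein Koszul algebra.*

## 4. From complete intersections to graphs

Let $X=V(f_1,\dots,f_c)\subset\mathbb P^{c+1}$ be a reduced complete intersection curve, with $\deg f_i=d_i$ and $N=\prod d_i$. Let $X_1,\dots,X_s$ be its components, of degrees $e_1,\dots,e_s$. Then $\mu_v=e_v/N$ is a probability measure on the vertices of $G(X)$. Write $\operatorname{ord}_v$ for the order of vanishing at the generic point of $X_v$.

**The filtration.** Fix $h\in\mathbb Z^s$, the *handicap*. Order the pairs $(v,m)$, with $m\ge0$, by the value of $m+h_v$, and break ties by $v$. Let $F_{v,m}\subset S$ be the ideal defined by the conditions $\operatorname{ord}_w>m'$ for all $(w,m')<(v,m)$. Explicitly, $\varphi\in F_{v,m}$ means that
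$$\operatorname{ord}_w\varphi\ge m+h_v-h_w\quad\text{for all }w,\text{ with strict inequality if }w<v.\tag{3}$$
The successive quotients of this filtration are
$$M_{v,m}=F_{v,m}\big/\big(F_{v,m}\cap\{\operatorname{ord}_v>m\}\big).$$
For $0<t<1$, put
$$\nu_v(h)=(1-t)^{c+2}\sum_{m,k}\dim(M_{v,m})_k\;t^k .$$
Since $S$ has Hilbert series $(1-t)^{-c-2}$, we have $\sum_v\nu_v(h)=1$.

**Lemma 4.1** (cf. [YZ, TYZ]). *There is an integer $a$, depending only on $X$, with the following property. For every $t$ and every strictly positive probability vector $\pi$, some $h$ satisfies $\nu_v(h)\ge t^a\pi_v$ for all $v$.*

*Proof.* Choose $a$ so that, for each $v$, some form of degree $a$ vanishes on all components except $X_v$, and not on $X_v$. Let $h'$ be obtained from $h$ by lowering $h_v$ by one. By (3), we have $\nu_w(h')\le\nu_w(h)$ for $w\ne v$. Multiplication by the chosen form embeds $M_{v,m}(h')$ into $M_{v,m}(h)$, so $\nu_v(h)\ge t^a\nu_v(h')$.

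By (3) again, $F_{v,m}$ contains no nonzero form of degree less than $h_v-\min h$. Hence $\nu_v(h)\to0$ as $h_v-\min h\to\infty$.

Consider the handicaps with $h_1=0$ and $\nu_v(h)\le\pi_v$ for all $v\ne1$. They exist, by the last remark. They satisfy $\nu_1(h)\ge\pi_1$, so their entries are bounded below. Choose one that minimizes $\sum h_v$. For $v\neq1$, lowering $h_v$ must give $\nu_v(h')>\pi_v$. Therefore $\nu_v(h)\ge t^a\pi_v$. ∎

Let $\widetilde X_v$ be the normalization of $X_v$, and let $H$ be the pullback of $\mathcal O(1)$. Since $X$ is reduced, the $f_i$ are regular parameters at the generic point of $X_v$. So a form $\varphi\in F_{v,m}$ of degree $k$ has a leading term
$$\sum_{|\alpha|=m}a_\alpha f^\alpha,$$
where $a_\alpha$ is a rational section of $H^{k-\alpha\cdot d}$ on $\widetilde X_v$, and $\alpha\cdot d=\sum\alpha_id_i$. The $a_\alpha$ determine the class of $\varphi$ in $M_{v,m}$.

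The next lemma says that, at each point of $X$, the poles allowed on some branches are paid for by zeros forced on the others.

**Lemma 4.2.** *For each $h$ there are rational numbers $o_p$, indexed by the points $p$ of $\bigsqcup\widetilde X_v$ and almost all zero, such that:*

1. *for each $P\in X$, the sum of the $o_p$ over the points $p$ above $P$ is zero;*
2. *$\operatorname{ord}_p a_\alpha\ge o_p$ for all $p\in\widetilde X_v$, all $m$, all forms $\varphi\in F_{v,m}$ and all $\alpha$.*

*Proof.* Fix $P$, dehomogenize, and blow up the ideal $(f_1,\dots,f_c)$ in the completed local ring of $\mathbb P^{c+1}$ at $P$. The blow-up is Cohen–Macaulay, and regular off its exceptional divisor. That divisor is the product of the formal germ of $X$ with $\mathbb P^{c-1}$, so it is reduced. Hence the blow-up is normal.

Let $B$ be its local ring at the generic point of the fiber $\mathbb P^{c-1}$ over $P$. It has dimension two. On $\operatorname{Spec}B$ we have $\operatorname{div}(f_1)=\sum E_p$, with one prime divisor $E_p$ for each point $p$ above $P$. Let $v(p)$ be the component of $p$, and define
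$$o_p=\sum_{p'\ne p}\big(h_{v(p)}-h_{v(p')}\big)\,E_p\cdot E_{p'},$$
where $p'$ also lies above $P$. This is zero if $P$ lies on only one component. Symmetry of the intersection numbers gives (1).

Now let $v=v(p)$ and $\varphi\in F_{v,m}$, with nonzero leading term. The function $\varphi/f_1^m$ is a unit along $E_p$. By (3), its divisor is at least $\sum_{p'}(h_v-h_{v(p')})E_{p'}$. Its restriction to $E_p$ is $\sum a_\alpha(f/f_1)^\alpha$. This has order $\min_\alpha\operatorname{ord}_pa_\alpha$, because the ratios $f_i/f_1$ with $i\ge2$ are algebraically independent in the residue field of $B$. Formula (1) now gives the claim. ∎

For a strictly positive probability vector $\pi$, put $\operatorname{Ent}(\pi)=\sum_v\pi_v\ln(\pi_v/\mu_v)$.

**Proposition 4.3.** *Let $\lambda>0$. Suppose that the density $g_v=\pi_v/\mu_v$ satisfies $g_v\le e^\lambda g_w$ for all adjacent vertices $v,w$. Then*
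$$\operatorname{Ent}(\pi)\le(c+2)\lambda.$$

*Proof.* Fix $t$, and choose $h$ by Lemma 4.1. Write $o_p^\pm=\max\{\pm o_p,0\}$. The forced zeros and the allowed poles on $X_v$, per unit of degree, are
$$z_v=\frac1{e_v}\sum_{p\in\widetilde X_v}o_p^+,\qquad q_v=\frac1{e_v}\sum_{p\in\widetilde X_v}o_p^-.$$

First, $(M_{v,m})_k=0$ unless $k\ge z_v$. Indeed, let $\varphi$ represent a nonzero class. Some partial derivative of $\varphi$ of order $m$ is nonzero on $X_v$, and it is a form of degree $k-m$. On $X_v$ it equals a combination of the $a_\alpha$ with polynomial coefficients. So it has at least $e_vz_v$ zeros on $\widetilde X_v$, by Lemma 4.2, and no poles.

Second, put $y=k+q_v-z_v$. By Lemma 4.2, $a_\alpha$ is a section of a line bundle of degree at most $e_v(y-\alpha\cdot d)$. Hence
$$\sum_m\dim(M_{v,m})_k\le\sum_{\alpha\,:\,\alpha\cdot d\le y}\big(e_v(y-\alpha\cdot d)+1\big).$$

Let $\theta=e^{-\lambda}$. For $k\ge z_v$ we have $t^k\le t^{z_v+\theta(k-z_v)}=t^{z_v-\theta q_v}\,t^{\theta y}$. Summing over $k$ and $\alpha$ gives
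$$\nu_v(h)\le t^{z_v-\theta q_v}\;\frac{(1-t)^{c+2}}{\prod_i(1-t^{\theta d_i})}\left(\frac{e_v}{(1-t^\theta)^2}+\frac1{1-t^\theta}\right).$$
Apart from the first factor, the right side does not depend on $h$, and it tends to $\mu_v\theta^{-c-2}$ as $t\to1$. Since $\nu_v(h)\ge t^a\pi_v$, we obtain
$$\ln g_v\le(c+2)\lambda+(\theta q_v-z_v)\ln(1/t)+o(1).\tag{4}$$

Finally,
$$\sum_v\pi_v(\theta q_v-z_v)=\frac1N\sum_{P\in X}\ \sum_{p\text{ above }P}g_{v(p)}\,(\theta o_p^--o_p^+).$$
Each inner sum is at most zero. Indeed, $\sum o_p^-=\sum o_p^+$ above $P$. Moreover, the components through $P$ are pairwise adjacent, so among them $\theta\max g\le\min g$. Average (4) with respect to $\pi$, and let $t\to1$. ∎

**Theorem 4.4.** *Let $X$ be a reduced complete intersection of codimension $c$ and degree $N\ge2$. Then*
$$\operatorname{diam}G(X)\le(c+2)(4\ln\ln N+10).$$

*Proof.* We may assume that $X$ is a curve. The diameter $\Delta$ is finite by Hartshorne's theorem, and we may assume that it is positive. Put $b=c+2$ and $x=\Delta/2b$. We must show that $x\le2\ln\ln N+5$.

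Fix a vertex $v_0$, and let $\delta(v)$ be the distance from $v_0$ to $v$. Put
$$\bar\delta=\sum_v\mu_v\delta(v),\qquad \Psi(\lambda)=\ln\sum_v\mu_ve^{-\lambda\delta(v)}.$$
The probability vector $\pi_v=\mu_ve^{-\lambda\delta(v)-\Psi(\lambda)}$ satisfies the hypothesis of Proposition 4.3. Its entropy is $\lambda\Psi'(\lambda)-\Psi(\lambda)$. This entropy is also at most $\ln N$, because $\mu_v\ge1/N$. Hence
$$\left(\frac{\Psi(\lambda)}{\lambda}\right)'\le\min\left\{\frac b\lambda,\ \frac{\ln N}{\lambda^2}\right\}.\tag{5}$$

As $\lambda\to\infty$, we have $\Psi(\lambda)\to\ln\mu_{v_0}$, so $\Psi(\lambda)/\lambda\to0$. Since $0\le\delta\le\Delta$, Hoeffding's lemma [BLM, Lemma 2.2] gives $\Psi(\lambda)/\lambda\le-\bar\delta+\lambda\Delta^2/8$.

Put $\lambda_0=1/(bx^2)$ and $\lambda_1=(\ln N)/b$. If $\lambda_0\ge\lambda_1$, then $x^2\le1/\ln2$ and we are done. Otherwise, integrate (5) from $\lambda_0$ to $\infty$, splitting the range at $\lambda_1$:
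$$\bar\delta\le\frac{\lambda_0\Delta^2}8+b\ln\frac{\lambda_1}{\lambda_0}+\frac{\ln N}{\lambda_1}=b\left(\frac32+2\ln x+\ln\ln N\right).$$

Apply this to two vertices at distance $\Delta$. By the triangle inequality, their mean distances add up to at least $\Delta$. Thus
$$x\le\tfrac32+2\ln x+\ln\ln N.$$
Since $2\ln x\le x/2+1$, we conclude that $x\le2\ln\ln N+5$. ∎

For $c=2$, this restricts any positive answer to the question of [BDV].

**Corollary 4.5.** *A reduced complete intersection curve in $\mathbb P^3$ whose dual graph has diameter $\Delta\ge1$ has degree at least $\exp\exp\big((\Delta-40)/16\big)$. In particular, a complete intersection line arrangement of diameter $\Delta$ has at least this many lines.*

### 4.1 Sharpness of the bound

**Example 4.6.** The ideal $(x_1y_1,\dots,x_cy_c)$, with $c\ge2$, defines a reduced complete intersection of degree $2^c$. Its dual graph is the $c$-cube, of diameter $c$, while Theorem 4.4 gives $O(c\log c)$. So the dependence on the codimension is optimal up to a logarithmic factor.

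**Remark 4.7.** Suppose that Theorem 4.4 held for all reduced arithmetically Gorenstein schemes. Applied to Stanley–Reisner rings, it would bound the diameter of every simple polytope with $n$ facets by $O(n\log n)$. This would contradict the recently announced disproof of the polynomial Hirsch conjecture; see the account in [CW].
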